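\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

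\title[Absence of accidental degeneracies]{On the absence of accidental degeneracies for invariant Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 81Q10, 35P05, 22E46}
\keywords{Quantum symmetries, $G$-invariant Laplacians, generic irreducibility of eigenspaces, hidden symmetries}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act on a compact, connected manifold. We study whether the real eigenspaces of the Laplacian of a generic invariant metric are irreducible, as Wigner's principle predicts. We prove that they are whenever $G$ is connected, the principal isotropy group is trivial and the dimension is at least two. This includes the left-invariant metrics on every compact connected Lie group. If the orbits have codimension at least two, the result extends to disconnected groups, to a larger class of isotropy groups, and to the nonzero eigenvalues of any $G$-invariant self-adjoint extension with compact resolvent.

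For an arbitrary action on a closed manifold with orbits of codimension at least two, we show that hidden symmetries are the only obstruction: generic eigenspaces are irreducible under the group of symmetries common to all invariant Laplacians. We also prove generic irreducibility for Dirichlet domains in $\R^n$, $n\geq3$, with any finite symmetry group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a Hamiltonian commutes with a representation of a group $G$, then each of its energy levels carries a representation of $G$. The use of group theory in spectroscopy rests on a further assumption, formulated by Wigner \cite{Wigner}: these representations are irreducible, except by accident. A degeneracy that is not forced by a symmetry should disappear under a suitable small perturbation that respects the symmetry.

Ibort, Lled\'o and P\'erez-Pardo \cite{ILP} characterized the self-adjoint extensions that are compatible with a symmetry and described a large class of $G$-invariant extensions of the Laplace--Beltrami operator. In \cite[Section~5]{ILP} they began to compare the reduction of the representation with the reduction of the invariant operator. Wigner's principle is the strongest relation one can expect between the two. It says that the spectral decomposition of a typical invariant operator is itself a decomposition into irreducible representations. The purpose of this article is to prove this principle for the Laplace--Beltrami operator and to identify the obstruction when it fails.

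For the trivial group the principle is Uhlenbeck's theorem on generic simplicity of the spectrum \cite{Uhlenbeck}. The question for invariant metrics appears in Yau's list \cite[Problem~42]{Yau}, and its version for symmetric membranes goes back to Arnold \cite{Arnold}. Zelditch \cite{Zelditch} answered it for free actions of finite groups whose irreducible representations have small degree compared with the dimension of the manifold. Circle bundles over surfaces were treated by Jung and Zelditch \cite{JZ}, and free torus actions by Cianci, Judge, Lin and Sutton \cite{CJLS}. For left-invariant metrics Schueth \cite{Schueth} gave an algebraic criterion and verified it for products of tori with copies of $SU(2)$ and for their quotients, leaving the other compact groups open. The principle fails on symmetric spaces of higher rank \cite{PR}. For symmetric domains it is known for special classes of groups \cite{Pereira,MP}. A basic difficulty is that two irreducible subspaces of an eigenspace may have the same density and the same energy tensor. First order perturbation theory cannot separate them.

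Let $G/H$ be the principal orbit and let $d$ be its codimension. Our results are the following.
\begin{itemize}
\item[(a)] Suppose that $d\geq2$ and that the invariant differential operators on $G/H$ are generated by those of order at most two. Then the principle holds for the nonzero eigenvalues of every invariant extension with compact resolvent (Theorem~\ref{thm:main}). The hypothesis on $G/H$ is satisfied for all finite groups, all abelian groups and all actions with $H$ trivial.
\item[(b)] For every action with $d\geq2$ on a closed manifold, the generic eigenspaces are irreducible under the group of symmetries shared by all invariant Laplacians (Theorem~\ref{thm:hidden}). Thus a degeneracy that cannot be removed is always due to a symmetry, although this symmetry need not belong to $G$.
\item[(c)] The principle holds for left-invariant metrics on every compact connected Lie group (Theorem~\ref{thm:group}). Together with (a) and Theorem~\ref{thm:one}, this settles the question for connected groups acting with $H$ trivial (Corollary~\ref{cor:all}).
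\item[(d)] The principle holds for Dirichlet domains in $\R^n$, $n\geq 3$, that are invariant under any given finite subgroup of $O(n)$ (Theorem~\ref{thm:domain}).
\end{itemize}
When $d\leq1$ we do not treat disconnected groups or nontrivial isotropy. In (a) the emphasis is on groups of positive dimension and on general boundary conditions. We claim no priority for the special case of finite groups on closed manifolds, which may have been obtained in recent work that we could not consult.

The proofs of (a), (b) and (d) follow one scheme. A degeneracy that cannot be removed yields identities that hold on an open set of metrics or domains. Differentiating them along rapidly oscillating deformations gives new identities on the same open set, so the procedure can be repeated indefinitely. The use of rapidly oscillating deformations in genericity problems is due to Henry \cite{Henry}; see also \cite{Pereira,MP}. Here they drive an induction over an algebra of invariant differential operators. In case (c) there are no oscillating deformations. We start from characteristic polynomials, as in \cite{Schueth}, and apply to each irreducible factor a trace argument modelled on the proof of Freudenthal's multiplicity formula.

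The article is organized as follows. Section~\ref{sec:basic} fixes the setting and reduces the problem to stable eigenvalues. Section~\ref{sec:def} contains the induction, and Section~\ref{sec:irr} deduces (a) and (b). Lie groups are treated in Section~\ref{sec:group} and domains in Section~\ref{sec:domain}. We end with some examples.

\medskip
{\bf Notation}: $\Omega$ is a compact, connected, smooth manifold of dimension $n\geq2$, with possibly empty boundary and with interior $\Omega^\circ$. A compact Lie group $G$ acts smoothly on $\Omega$, and on functions by $V(g)u=u\circ g^{-1}$. For a metric $\eta$ we write $\Delta=\dv\grad$ and denote the volume by $\mu$. The formal adjoint of $D$ is $D^\dagger$.

\section{Basic material on invariant Laplacians}\label{sec:basic}

We collect here the facts on group actions and perturbation theory that will be needed. Standard references are \cite{Bredon} and \cite[Chapter~VII]{Kato}.

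\subsection{Principal orbits}

By the principal orbit theorem there are a closed subgroup $H\subset G$ and an integer $d\geq 0$, the \textbf{cohomogeneity}, such that the invariant open subsets of $\Omega^\circ$ of the form
\[
 \cO\cong B\times G/H\,,\qquad B\subset\R^d \text{ an open ball},
\]
have dense union. We call these sets \textbf{tubes} and denote the coordinates on $B$ by $t_1,\dots,t_d$.

The invariant functions on $\cO$ are the functions on $B$, and are called \textbf{basic}. An invariant differential operator on $\cO$ is \textbf{vertical} if it commutes with the basic functions. The volumes of two invariant metrics differ by a basic factor, so the adjoint of a vertical operator does not depend on the metric. The divergence of an invariant vector field is basic. For a vertical field $X$ it vanishes, as one sees by integrating against basic functions. Hence $X^\dagger=-X$.

\subsection{Invariant self-adjoint extensions}

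Fix an invariant metric $\eta_0$ and a self-adjoint extension $T_0$ of $-\Delta_{\eta_0}|_{C_c^\infty(\Omega^\circ)}$. We assume that $T_0$ commutes with $V$ and has compact resolvent. Examples are the Laplacian of a closed manifold, the Dirichlet and Neumann Laplacians, and the $G$-invariant extensions of \cite[Section~6]{ILP}, whose form domains lie in $H^1(\Omega)$. We call $T_0$ \textbf{real} if it commutes with complex conjugation.

Fix also a compact invariant set $\Sigma\subset\Omega^\circ$ with nonempty interior. Let $\cR$ be the set of smooth invariant metrics that agree with $\eta_0$ outside $\Sigma$. With the $C^\infty$ topology it is a Baire space. If $\Omega$ is closed we may take $\Sigma=\Omega$, and then $\cR$ consists of all invariant metrics.

For $\eta\in\cR$ let $T_\eta$ be the operator $-\Delta_\eta$ on the domain of $T_0$. By interior regularity, the maximal domain of $\Delta_\eta$ and its Green form do not depend on $\eta\in\cR$. Therefore $T_\eta$ is self-adjoint in $L^2(\Omega,\mu_\eta)$, commutes with $V$ and has compact resolvent. Its Riesz projections depend continuously on $\eta$, and smoothly on the parameter along smooth curves in $\cR$.

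\begin{definition}
An eigenvalue is \textbf{normal} if its eigenspace is either irreducible under $G$, or the complexification of a space of real functions that is irreducible over $\R$.
\end{definition}

For a real extension this means exactly that the real eigenspace is irreducible. The second alternative is needed because time reversal forces conjugate representations to occur together.

\subsection{Stable eigenvalues}

\begin{definition}
An eigenvalue $\lambda$ of $T_\eta$ is \textbf{stable} if there are an open interval $I\ni\lambda$ and a neighbourhood $\cU$ of $\eta$ in $\cR$ such that, for every $\eta'\in\cU$, the spectrum of $T_{\eta'}$ meets $I$ in exactly one point.
\end{definition}

\begin{lemma}\label{lem:baire}
For a residual set of $\eta\in\cR$, all eigenvalues of $T_\eta$ are stable.
\end{lemma}

\begin{proof}
Let $I$ be a bounded open interval with rational endpoints. The number of distinct eigenvalues in $I$ is a lower semicontinuous, locally bounded, integer valued function of $\eta$. Hence it is locally constant on a dense open set. Intersect these sets over all $I$.
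\end{proof}

\section{Deformations of a stable eigenvalue}\label{sec:def}

In this section $d\geq1$ and we fix a stable nonzero eigenvalue. After shrinking $I$ and $\cU$, we may assume that $\cU$ is open and that each $\eta\in\cU$ has a single eigenvalue $\lambda\neq0$ in $I$, of constant multiplicity. We denote the eigenspace by $E$, its projection by $\Pi$, and the reduced resolvent $(T_\eta-\lambda)^{-1}(1-\Pi)$ by $R$. We also fix a tube $\cO\subset\Sigma$.

\subsection{Null operators}

Let $K$ be a Hermitian operator on $E$ that commutes with $G$ and has trace zero. If $(c_{ij})$ is its matrix in an orthonormal basis $(u_i)$, put
\[
 k(x,y)=\operatorname{Re}\sum_{i,j}c_{ij}\,u_i(x)\overline{u_j(y)}\,.
\]
Let $\cK_\eta$ be the set of these kernels. They are smooth on $\Omega^\circ\times\Omega^\circ$, symmetric and $G$-invariant, and they satisfy $(\Delta_x+\lambda)k=0$. For an invariant differential operator $D$ on $\cO$ define the basic function
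\[
 \av{D}(x):=(D_xk)(x,x)\,.
\]

\begin{definition}
The operator $D$ is \textbf{null} if $\av D=0$ for all $\eta\in\cU$ and all $k\in\cK_\eta$.
\end{definition}

The null operators form a left module over the basic functions. For invariant $D,D'$ and $f\in C_c^\infty(B)$, integration by parts gives
\begin{equation}\label{eq:parts}
 \int f\,(D_xD'_yk)(x,x)\,d\mu=\int\av{D'^\dagger fD}\,d\mu\,.
\end{equation}
Since $(D_xD'_yk)(x,x)$ is basic and $k$ is symmetric, we obtain for vertical $b$
\begin{equation}\label{eq:vert}
 (b_xD_yk)(x,x)=(D_xb_yk)(x,x)=\av{b^\dagger D}\,,\qquad \av{b^\dagger}=\av b\,.
\end{equation}

\subsection{Oscillating deformations}

Let $\eta\in\cU$, and let $h$ be a real, invariant, symmetric, contravariant $2$-tensor with compact support in $\cO$. Define $\eta_\eps^{-1}=\eta^{-1}+\eps h$. A dot will denote the derivative at $\eps=0$. Put
\[
 \sigma=h-\tfrac12(\tr h)\,\eta^{-1}\,,\qquad Au=-\dv(\sigma\,du)+\tfrac{\lambda}{2}(\tr h)\,u\,.
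\]
If $n\geq3$ we can prescribe $\sigma$ freely, by taking $h=\sigma-(n-2)^{-1}(\tr\sigma)\eta^{-1}$.

The polar decomposition of $\Pi_\eps|_E$ gives a smooth family of equivariant isometries $J_\eps\colon E\to E_\eps$ with $J_0=1$. Since the eigenvalue is stable, $u_\eps=J_\eps u$ is an eigenfunction for every $u\in E$. Differentiating its equation and using $\dot\mu=-\frac12(\tr h)\mu$ we get
\[
 (T_\eta-\lambda)\dot u+Au=\dot\lambda u\,.
\]
Thus $\Pi A\Pi=\dot\lambda\Pi$. As $K$ has trace zero and $A$ has real coefficients,
\begin{equation}\label{eq:first}
 \int\av A\,d\mu=0\,.
\end{equation}
Composing $J_\eps$ with a group of equivariant unitaries of $E$, we can arrange that $\Pi\dot J$ is Hermitian. The isometry condition then gives
\begin{equation}\label{eq:udot}
 \dot u=-RAu+\tfrac14\Pi(\tr h)u\,.
\end{equation}
The operators $J_\eps KJ_\eps^{-1}$ define kernels $k_\eps\in\cK_{\eta_\eps}$ with
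\[
 \dot k(x,y)=w(x,y)+w(y,x)\,,\qquad w(x,y)=\operatorname{Re}\sum c_{ij}\,\dot u_i(x)\overline{u_j(y)}\,.
\]
Consequently,
\begin{equation}\label{eq:star}
 \bigl((D_x+D_y)w\bigr)(x,x)=0\qquad\text{for every null operator } D\,.
\end{equation}

The quantities $A$, $\dot\lambda$ and $w$ are linear in $h$. We extend them complex linearly, which preserves every identity obtained by differentiation. From now on we take
\[
 h=e^{i\tau\phi}h_0\,,\qquad \tau\to+\infty\,,
\]
where $\phi$ is a nonzero linear function on $B$ and $h_0$ is real. If $\sigma_0$ and $A_0$ are associated with $h_0$, then
\[
 A=e^{i\tau\phi}A(\tau)\,,\qquad A(\tau)u=A_0u-i\tau\,\sigma_0(d\phi,du)\,.
\]
In particular $A(\tau)=A_0$ if $\sigma_0\,d\phi=0$. Set $Z=\grad\phi$ and $q=|d\phi|^{-2}$. Define operators $Q_l$ of order at most $l$ by $Q_{-1}=0$, $Q_0=q$ and
\begin{equation}\label{eq:Q}
 Q_l=q\bigl(i(2Z+\Delta\phi)Q_{l-1}+(\Delta+\lambda)Q_{l-2}\bigr)\,.
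\end{equation}

\begin{lemma}\label{lem:wkb}
We have $\dot\lambda=O(\tau^{-\infty})$ and, in $C^\infty(\cO\times\cO)$,
\[
 w(x,y)\sim-e^{i\tau\phi(x)}\sum_{l\geq0}\tau^{-2-l}\bigl(Q_lA(\tau)\bigr)_xk(x,y)\,.
\]
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\cO)$, integration by parts gives $\Pi(e^{i\tau\phi}f)=O(\tau^{-\infty})$. This proves the first claim and disposes of the last term of \eqref{eq:udot}.

The function $v_N=e^{i\tau\phi}\sum_{l\leq N}\tau^{-2-l}Q_lf$ lies in $C_c^\infty(\cO)$. By \eqref{eq:Q},
\[
 (T_\eta-\lambda)v_N=e^{i\tau\phi}f+O(\tau^{s-N-1})\quad\text{in } H^s,\quad s\geq 0.
\]
By interior regularity $R$ is continuous from $H^s_{\rm comp}(\cO)$ to $H^s_{\rm loc}(\cO)$. Applying $R$ we get
\[
 R(e^{i\tau\phi}f)\sim e^{i\tau\phi}\sum_l\tau^{-2-l}Q_lf\,.
\]
The same expansion holds for $\bar Rf:=\overline{R\bar f}$, which is the reduced resolvent of the conjugate extension. Up to $O(\tau^{-\infty})$, the complex linear extension of $w$ is
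\[
 -\tfrac12\sum\Bigl(c_{ij}(RAu_i)(x)\overline{u_j(y)}+\overline{c_{ij}}\,(\bar RA\bar u_i)(x)u_j(y)\Bigr)\,,
\]
and the result follows.
\end{proof}

\subsection{The algebra generated by second order operators}

\begin{lemma}\label{lem:zero}
The basic functions and the invariant vector fields are null. Moreover, $d_xd_yk$ vanishes on the diagonal of $\cO\times\cO$.
\end{lemma}

\begin{proof}
Let $\rho(x)=k(x,x)$, and let $S$ be the symmetric tensor $d_xd_yk$ on the diagonal. Both are invariant, so \eqref{eq:first} says that $S=\frac12(\tr S-\lambda\rho)\eta$. Taking the trace we deduce
\[
 (n-2)S=\lambda\rho\,\eta\,.
\]
This identity holds throughout $\cU$. Differentiate it with $h_0=f\eta^{-1}$, $f\in C_c^\infty(B)$, and evaluate on a tangent vector $\xi\neq0$ with $d\phi(\xi)=0$. By Lemma~\ref{lem:wkb}, $\dot S(\xi,\xi)$, $\dot\rho$ and $\dot\lambda$ are $O(\tau^{-1})$, whereas $\dot\eta=-e^{i\tau\phi}f\eta$. Hence $\lambda\rho f=0$, and so $\rho=0$.

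For an invariant field $Y$ we now have $\av Y=\frac12Y\rho=0$. Finally, $\Delta\rho=2\tr S-2\lambda\rho$ gives $\tr S=0$, and therefore $S=0$.
\end{proof}

Let $\cS$ be the space of real, symmetric, vertical operators of order at most two. These are the operators $u\mapsto-\dv(\sigma\,du)+fu$ with $\sigma$ invariant and tangent to the orbits, and $f$ basic. Let $\cW_0$ be the space of real basic functions, let $\cW_{r+1}$ be the span of $\cW_r\cS$, and put $\cW=\bigcup_r\cW_r$. Each $\cW_r$ is closed under adjoints. For an invariant vector field $Y$ we have $[Y,\cS]\subset\cS$, and hence $[Y,\cW_r]\subset\cW_r$.

\begin{lemma}\label{lem:words}
Let $d\geq2$. Then $b$ and $bY$ are null for every $b\in\cW$ and every invariant vector field $Y$.
\end{lemma}

\begin{proof}
For $b\in\cW_0$ this is Lemma~\ref{lem:zero}. If the orbits are finite, then $\cW=\cW_0$ and we are done. Otherwise $n\geq3$. Assume the statement for $\cW_r$ and let $b\in\cW_r$.

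Choose $h_0$ so that $\sigma_0$ is tangent to the orbits. Then $A(\tau)=A_0=:a$ belongs to $\cS$. Near a given orbit, every element of $\cS$ differs from such an $a$ by a basic function, so it suffices to consider these operators. By Lemma~\ref{lem:wkb},
\[
 w=-e^{i\tau\phi(x)}\Bigl(\tau^{-2}qa+i\tau^{-3}q(2Z+\Delta\phi)qa+O(\tau^{-4})\Bigr)_xk\,.
\]
Insert this in \eqref{eq:star} with $D=bY$. The coefficient of $\tau^{-1}$ gives $(Y\phi)\av{ba}=0$. Thus all elements of $\cW_{r+1}$ are null. In the coefficient of $\tau^{-2}$ we may therefore move the vector fields to the right. Using \eqref{eq:vert} for the term $D_yw$ we obtain
\begin{equation}\label{eq:two}
 \av{(ba+ab)Y}=2q\,(Y\phi)\,\av{baZ}\,.
\end{equation}
The left side does not involve $\phi$. Since $d\geq2$, at any given point of $B$ we can choose $\phi$ with $Y\phi=0$. So the left side vanishes for all $Y$. Taking now any $\phi$ and $Y=Z$ gives $\av{baZ}=0$. We have shown that
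\begin{equation}\label{eq:hor}
 \av{c\,\grad_\eta t_j}=0\qquad\text{for all } c\in\cW_{r+1},\ \eta\in\cU,\ k\in\cK_\eta\,.
\end{equation}

Every invariant field is a combination, with basic coefficients, of the $\grad_\eta t_j$ and of a vertical field $X$. It remains to prove $\av{cX}=0$. Let $Y$ be the lift of $\partial/\partial t_2$ orthogonal to the orbits, and take
\[
 \phi=t_1\,,\qquad h_0=f\,(X\otimes Y+Y\otimes X)\,,\qquad f\in C_c^\infty(B)\,.
\]
Then $\tr h_0=0$ and $\sigma_0\,d\phi=0$. Differentiate \eqref{eq:hor} with $j=2$. The variation of the gradient contributes $e^{i\tau\phi}f\av{cX}$. The variation of $k$ contributes $O(\tau^{-1})$, because $A(\tau)=A_0$ and at most one derivative falls on the exponential. Hence $\av{cX}=0$.
\end{proof}

\begin{proposition}\label{prop:null}
Let $d\geq2$, and let $\cP$ be the algebra generated by the real invariant differential operators on $\cO$ of order at most two. Then every element of $\cP$ is null.
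\end{proposition}

\begin{proof}
Let $\cP_m$ be the span of the products $bY_1\cdots Y_l$, where $l\leq m$, $b\in\cW$ and the $Y_i$ are real invariant vector fields. We have
\[
 \cP_l\cP_m\subset\cP_{l+m}\,,\qquad \cP_m^\dagger=\cP_m\,,\qquad [\cP_m,f]\subset\cP_{m-1}\quad(f \text{ basic})\,.
\]
A real invariant operator of order at most two is a sum of an element of $\cS$, a vector field, and products of two vector fields, all invariant. Thus $\cP=\bigcup_m\cP_m$.

By Lemma~\ref{lem:words}, $\cP_1$ is null. Let $m\geq2$ and assume that $\cP_{m-1}$ is null. Then \eqref{eq:parts} gives
\begin{equation}\label{eq:top}
 (D'_xD_yk)(x,x)=\av{D'^\dagger D}\,,\qquad D\in\cP_{m-2},\ D'\in\cP_2\,.
\end{equation}
Modulo $\cP_{m-1}$, the product $bY_1\cdots Y_m$ is symmetric in the $Y_i$ and multilinear over the basic functions. By polarization it suffices to show that $\av{bY^m}=0$ for $Y=\partial_v+X$, where $v\in\R^d$ and $X$ is an invariant field on $G/H$. By continuity we may assume $v\neq0$.

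Suppose first that $n\geq3$. Choose $\phi$ with $\phi(v)=0$, and choose $h_0$ so that $\sigma_0=f\,Y\otimes Y$ with $f\in C_c^\infty(B)$. Then $A(\tau)=A_0\equiv-fY^2$ modulo $\cP_1$. The null operator $D=bY^{m-2}$ commutes with $e^{i\tau\phi}$. The coefficient of $\tau^{-2}$ in \eqref{eq:star}, together with \eqref{eq:top}, gives
\[
 0=\av{DqA_0}+\av{(qA_0)^\dagger D}=-2qf\av{bY^m}\,.
\]

If $n=2$, the orbits are finite and $\cW=\cW_0$. Take $h_0=f\eta^{-1}$, so that $\sigma_0=0$ and $A(\tau)=\lambda f$. Equation \eqref{eq:star} with $D=1$ gives $\av{Q_mf}=0$. By \eqref{eq:Q}, the principal symbol of $Q_m$ equals that of $q(2iq)^mZ^m$ modulo multiples of the symbol of $\Delta$. Since $(\Delta_x+\lambda)k=0$ and $\cP_{m-1}$ is null, we get $\av{Z^m}=0$. At a given point $Z$ can be any nonzero vector, and the induction is complete.
\end{proof}

\section{Irreducibility of the eigenspaces}\label{sec:irr}

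\subsection{Irreducibility under the given group}

The preceding proposition is strongest when $\cP$ contains all real invariant operators. This is the case if the invariant differential operators on $G/H$ are generated by those of order at most two. That condition holds if $H$ is trivial or, more generally, normal, since the algebra is then generated by vector fields. In particular it holds for abelian groups. It also holds if the orbits are finite, or if $G$ acts on them as on a two-point homogeneous space \cite[Chapter~II]{Helgason}.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and assume that the algebra of invariant differential operators on $G/H$ is generated by its elements of order at most two. Let $T_0$ be any $G$-invariant self-adjoint extension with compact resolvent. Then every stable nonzero eigenvalue is normal. In particular, for a residual set of $\eta\in\cR$ all nonzero eigenvalues of $T_\eta$ are normal.
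\end{theorem}

\begin{proof}
By Proposition~\ref{prop:null}, all invariant differential operators on $\cO$ are null. Let $k\in\cK_\eta$ and $y=(t,eH)\in\cO$. The function $k(\cdot,y)$ is $H$-invariant. So a distribution supported at $y$ takes on it the same value as its average over $H$. This average has the form $u\mapsto(Du)(y)$ with $D$ invariant. It follows that $k(\cdot,y)$ vanishes to infinite order at $y$.

By Aronszajn's theorem \cite{Aronszajn}, a solution of $(\Delta+\lambda)u=0$ on a connected manifold that vanishes to infinite order at a point is zero. Therefore $k$ vanishes on $\Omega^\circ\times\cO$. The same theorem in the second variable gives $k=0$. This means that $K=-\bar K$ as operators on $L^2(\Omega)$.

Suppose that $E$ is reducible. Let $E_1,E_2\subset E$ be any two orthogonal irreducible subspaces, with projections $\Pi_1,\Pi_2$, and take
\begin{equation}\label{eq:K}
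 K=\frac{\Pi_1}{\dim E_1}-\frac{\Pi_2}{\dim E_2}\,.
\end{equation}
Comparing the negative parts of $K$ and $-\bar K$ gives $E_2=\bar E_1$. Hence $E=E_1\oplus\bar E_1$ for \emph{every} irreducible $E_1\subset E$. So $E$ is closed under conjugation, and no proper nonzero invariant subspace is. Thus $\lambda$ is normal. The last statement follows from Lemma~\ref{lem:baire}.
\end{proof}

In cohomogeneity one the two sides of \eqref{eq:two} cannot be separated, but a weaker identity suffices for connected groups.

\begin{theorem}\label{thm:one}
Let $d=1$, let $G$ be connected and $H$ trivial, and let $T_0$ be real. Then every stable nonzero eigenvalue is normal.
\end{theorem}

\begin{proof}
We let $E$ denote the real eigenspace and use only real operators $K$. Here $\cO=B\times G$. Let $X$ be a left-invariant field on $G$. We claim that all powers of $X$ are null. The odd powers are antisymmetric, so they are null by \eqref{eq:vert}.

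If $n\geq3$, take $a=A_0\in\cS$ as in the proof of Lemma~\ref{lem:words}, and let $b$ be vertical and null. The coefficient of $\tau^{-2}$ in \eqref{eq:star} with $D=b$ gives $\av{ab+ba}=0$. As before this extends to all $a\in\cS$. Since $X^2\in\cS$ and $1$ is null, the even powers are null by induction.

If $n=2$, then $G$ is a circle and $X^2$ is a scalar on each irreducible subspace. Lemma~\ref{lem:zero} and \eqref{eq:vert} give $\av1=\av{X^2}=0$. Applied to \eqref{eq:K}, this shows that the scalars on $E_1$ and $E_2$ agree, because eigenfunctions do not vanish identically on $\cO$. So $X^2$ is a scalar on $E$, and the claim follows.

The elements of $E$ are analytic along the orbits, and $G=\exp\g$. By the claim, $k(x,y)=0$ whenever $x$ and $y$ lie on the same orbit in $\cO$. In other words $rKr^*=0$, where $r\colon E\to L^2(G)$ is the restriction to such an orbit. Choose the orbit so that $r\neq0$. If $r$ had a kernel, we could take $E_1\subset\ker r$ and $E_2\subset(\ker r)^\perp$ in \eqref{eq:K} and get $rKr^*\neq0$. So $r$ is injective and every $K$ vanishes. Hence $E$ is irreducible.
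\end{proof}

\subsection{Hidden symmetries}

In this subsection $\Omega$ is closed, $\Sigma=\Omega$, and all functions are real. We make no assumption on $H$. An operator on $L^2(\Omega)$ that commutes with the invariant functions and is orthogonal for one invariant metric is orthogonal for all of them.

\begin{definition}
The \textbf{full symmetry group} $\widehat G$ consists of the orthogonal operators on $L^2(\Omega)$ that commute with multiplication by every smooth invariant function and with $T_\eta$ for every invariant metric $\eta$.
\end{definition}

This group contains $V(G)$ and acts on every eigenspace of every invariant metric. It can force degeneracies that $G$ does not (see Example~\ref{ex:hidden}). The next theorem shows that it accounts for all generic degeneracies.

\begin{theorem}\label{thm:hidden}
Let a compact Lie group act on a closed connected manifold with cohomogeneity $d\geq2$. For a residual set of invariant metrics, all real eigenspaces of the Laplacian are irreducible under $\widehat G$.
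\end{theorem}

\begin{proof}
The eigenvalue $0$ is simple. By Lemma~\ref{lem:baire} it suffices to consider a stable eigenvalue $\lambda\neq0$ of $T_\eta$. There is a real analytic structure on $\Omega$ for which the action is analytic \cite{Illman}. By approximation and averaging, the analytic invariant functions and metrics are dense in the smooth invariant ones. For $\eta'$ near $\eta$ the projection $\Pi_{\eta'}$ maps $E_\eta$ isomorphically onto $E_{\eta'}$ and commutes with $\widehat G$. So we may assume that $\eta$ is analytic.

Let $T'$ be the Laplacian of an analytic invariant metric. By \cite{KN}, a function $u$ is analytic if and only if $\|T'^ju\|\leq C^{j+1}(2j)!$ for some $C$ and all $j$. Therefore $\cos(s\sqrt{T'})$ preserves analytic functions, and for analytic $u$ the curve $s\mapsto\cos(s\sqrt{T'})u$ in $L^2$ is analytic on $\R$.

Let $C_1(s),\dots,C_r(s)$ be cosine families of this kind. Let $D_0,\dots,D_r$ belong to the algebra generated by the analytic invariant functions and Laplacians. We claim that
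\begin{equation}\label{eq:cos}
 \tr\bigl(D_0\,C_1(s_1)\,D_1\cdots C_r(s_r)\,D_r\,K\bigr)=0
\end{equation}
for every symmetric, traceless $K$ on $E$ that commutes with $G$. For $r=0$ the trace is $\int\av{D_0}\,d\mu$. The integrand vanishes on every tube by Proposition~\ref{prop:null}, hence everywhere. For $r\geq1$ the left side is analytic in $s_1$, since $E$ consists of analytic functions. Its Taylor coefficients at $s_1=0$ are expressions of the same form with $r-1$ cosines. So \eqref{eq:cos} follows by induction.

Let $\cM$ be the weakly closed real algebra generated by the analytic invariant functions and all these cosine operators. It is closed under adjoints, because the adjoint of a cosine operator is its conjugate by a positive analytic invariant function. It contains $\Pi$, and \eqref{eq:cos} gives $\tr(MK)=0$ for all $M\in\cM$. By density of the analytic data, the orthogonal elements of the commutant $\cM'$ form the group $\widehat G$. They generate $\cM'$, since they include the reflections associated with its projections and the exponentials of its antisymmetric elements. By the bicommutant theorem, the commutant of $\widehat G$ is $\cM$.

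Now let $F\subset E$ be $\widehat G$-invariant, with projection $\Pi_F$. The operator
\[
 K=\Pi_F-\frac{\dim F}{\dim E}\,\Pi
\]
is symmetric and traceless, commutes with $G$, and lies in $\cM$. Hence $\tr K^2=0$, and $F$ is $\{0\}$ or $E$.
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{thm:hidden} the following are equivalent:
\begin{itemize}
\item[(i)] For a residual set of invariant metrics all real eigenspaces are $G$-irreducible.
\item[(ii)] For one invariant metric all real eigenspaces are $G$-irreducible.
\item[(iii)] Every $\widehat G$-irreducible subspace of $L^2(\Omega)$ is $G$-irreducible.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Under (ii) the eigenspaces of that metric are $\widehat G$-irreducible and span $L^2(\Omega)$. Every $\widehat G$-irreducible subspace is then isomorphic to one of them, which gives (iii). Theorem~\ref{thm:hidden} shows that (iii) implies (i).
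\end{proof}

\section{Left-invariant metrics on compact Lie groups}\label{sec:group}

We turn to the case $d=0$. Let $G$ be connected and act on $\Omega=G$ by left translations. We regard the symmetric square $S^2\g_\C$ as a subspace of the enveloping algebra. The Laplacians of the left-invariant metrics are the positive definite elements of $S^2\g$, and these are Zariski dense in $S^2\g_\C$. In the Peter--Weyl decomposition $L^2(G)=\bigoplus_WW^*\otimes W$ the group acts on the first factors and the Laplacian on the second. For a representation $W$ put
\[
 P_W(Q,z)=\det\nolimits_W(z-Q)\,,\qquad Q\in S^2\g_\C\,,\ z\in\C\,.
\]
This polynomial is homogeneous and monic in $z$. We always normalize its factors to be monic in $z$. Since $G$ is connected, each irreducible factor is invariant under the adjoint action. We use the same notation for other Lie algebras, and write $J_3$ and $J_\pm=J_1\pm iJ_2$ for the usual generators of $\mathfrak{sl}_2$.

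\begin{lemma}\label{lem:sl2}
Let $U$ be a finite dimensional irreducible representation of $\mathfrak{sl}_2\oplus\mathfrak z$, where $\mathfrak z$ is abelian and acts nontrivially. Then $P_U$ is irreducible.
\end{lemma}

\begin{proof}
Let $j$ be the spin, and let $C\in\mathfrak z$ act as the identity. On the span of $C^2$, $CJ_3$ and $J_3^2$, the polynomial $P_U$ is a product of distinct linear forms labelled by $m=-j,\dots,j$. If $P_U=pp'$ is a nontrivial factorization, then two adjacent labels $m$ and $m+1$ belong to different factors. Consider
\[
 Q=\bigl(J_3-(m+\tfrac12)C\bigr)^2+s\,CJ_++\eps\,CJ_-\,.
\]
For $\eps=0$ the matrix of $Q$ is triangular. So $P_U$ does not depend on $s$, and by continuity neither do $p$ and $p'$. Both factors then vanish at $(s,\eps,z)=(1,0,\frac14)$, and so does $\partial_\eps P_U$.

On the other hand, the matrix of $z-Q$ is tridiagonal. At this point exactly two of its diagonal entries vanish, and they are adjacent. Thus $\partial_\eps P_U$ is a nonzero multiple of the product of the other diagonal entries, a contradiction.
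\end{proof}

Fix an invariant inner product on $\g$, the complexification $\ft$ of a maximal abelian subalgebra, and a set of positive roots. The Casimir element is $Q_0+\sum_{\alpha>0}\kappa_\alpha$. Here $Q_0\in S^2\ft$ acts as $|\nu|^2$ on vectors of weight $\nu$, and $\kappa_\alpha=e_\alpha e_{-\alpha}+e_{-\alpha}e_\alpha$. On a vector of weight $\nu$ that has spin $j$ for the $\mathfrak{sl}_2$ of $\alpha$, the element $\kappa_\alpha$ acts as
\begin{equation}\label{eq:kappa}
 |\alpha|^2\bigl(j(j+1)-m^2\bigr)\,,\qquad m=(\nu,\alpha)/|\alpha|^2\,,\quad j\geq|m|\,.
\end{equation}
Let $c_W$ be the Casimir eigenvalue of an irreducible $W$, and put
\[
 c(\nu)=|\nu|^2+\sum_{\alpha>0}|(\nu,\alpha)|\,.
\]
Every weight $\nu$ of $W$ satisfies $c(\nu)\leq c_W$. Equality holds exactly when $\nu$ is \textbf{extremal}, that is, conjugate to the highest weight under the Weyl group \cite[\S13.4]{Humphreys}.

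On $S^2\ft$ we have $P_W=\prod_\nu(z-Q(\nu))^{\dim W_\nu}$, and the linear form $z-Q(\nu)$ determines $\nu$ up to sign. We say that $\pm\nu$ is a \textbf{weight of a factor} $p$ if this form divides the restriction of $p$. We call $W$ \textbf{exceptional} if it is trivial, or trivial on the complement of an ideal $\mathfrak{su}(2)\subset\g$.

\begin{proposition}\label{prop:factor}
Let $W$ be irreducible and not exceptional, and let $p$ be an irreducible factor of $P_W$. If $\pm\nu$ is a weight of $p$ of maximal length, then $\nu$ or $-\nu$ is an extremal weight of $W$.
\end{proposition}

\begin{proof}
The sum of the roots of $p(Q,\cdot)$ is an invariant linear function of $Q$. If $\nu=0$, it vanishes on $S^2\ft$, hence on $X^2$ for all $X\in\g$, hence on the Casimir element. Then $W$ would be trivial. So $\nu\neq0$.

The elements $Q+\sum x_\alpha\kappa_\alpha$, $Q\in S^2\ft$, preserve the weight spaces. Restrict $p$ to these elements and collect the factors that come from $W_\nu\oplus W_{-\nu}$. Their product has the form $p_\nu(x,z-Q(\nu))$. Here $p_\nu$ is a homogeneous factor, of positive degree, of the characteristic polynomial of $\sum x_\alpha\kappa_\alpha$ on $W_\nu\oplus W_{-\nu}$. The mean of the roots of $p_\nu(x,\cdot)$ is linear in $x$; write it as $\sum x_\alpha\theta_\alpha$. If all $x_\alpha=1$, every root equals $c_W-|\nu|^2$. Therefore
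\begin{equation}\label{eq:trace}
 c_W=|\nu|^2+\sum_{\alpha>0}\theta_\alpha\,.
\end{equation}

Each $\theta_\alpha$ is a mean of numbers of the form \eqref{eq:kappa}. Consider one of these numbers, say $\theta$, with spin $j$. Then $p$ vanishes at $(Q+x_\alpha\kappa_\alpha,\,Q(\nu)+x_\alpha\theta)$ for all $Q\in S^2\ft$ and $x_\alpha\in\C$. Let $\mathfrak l=\ft+\C e_\alpha+\C e_{-\alpha}=\mathfrak{sl}_2\oplus\ker\alpha$. Some irreducible factor of the restriction of $p$ to $S^2\mathfrak l$ vanishes at all these points. This factor divides $P_U$ for an irreducible $\mathfrak l$-submodule $U\subset W$. Then $U$ has $\nu$ or $-\nu$ as a weight, and its spin is $j$.

Suppose that $\alpha$ is not proportional to $\nu$. Then $\ker\alpha$ acts nontrivially on $U$, so the factor is $P_U$ itself by Lemma~\ref{lem:sl2}. All weights of $U$ are thus weights of $p$. Maximality of $|\nu|$ forces $j=|m|$. Hence $\theta_\alpha=|(\nu,\alpha)|$.

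If no root is proportional to $\nu$, then \eqref{eq:trace} reads $c_W=c(\nu)$ and we are done. Otherwise $\nu=m\alpha$ for a unique positive root $\alpha$. Let $j$ be the largest spin that contributes to $\theta_\alpha$, and put $s=\sum_{\beta>0,\,\beta\neq\alpha}|(\alpha,\beta)|$. Then $j\alpha$ is a weight of $W$, and \eqref{eq:trace} gives
\[
 c_W\leq j(j+1)|\alpha|^2+|m|s=c(j\alpha)-(j-|m|)s\leq c_W-(j-|m|)s\,.
\]
So $j\alpha$ is extremal, and $j=|m|$ or $s=0$. If $s=0$, then $\alpha$ is the root of an ideal $\mathfrak{su}(2)$ and $W$ is exceptional. Thus $j=|m|$ and $\nu=\pm j\alpha$.
\end{proof}

\begin{theorem}\label{thm:group}
Let $G$ be a compact connected Lie group. For every left-invariant metric outside a countable union of proper algebraic subsets, all real eigenspaces of the Laplacian are irreducible under $G$.
\end{theorem}

\begin{proof}
Let $W$ be irreducible. We first show that the irreducible factors of $P_W$ have multiplicity one if $W$ is of real or complex type, and at most two if it is of quaternionic type.

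Suppose that $W$ is not exceptional, and let $\Lambda$ be its highest weight. By Proposition~\ref{prop:factor} and Weyl invariance, $\pm\Lambda$ is a weight of every irreducible factor. The number of factors, counted with multiplicity, is therefore at most $\dim W_\Lambda+\dim W_{-\Lambda}$. This number is $2$ if $W\cong W^*$, and $1$ otherwise. It remains to exclude $P_W=p^2$ for $W$ of real type. Restrict $W$ to a principal $\mathfrak{su}(2)\subset\g$. The largest spin $j$ occurs once, because $\Lambda$ is the only weight of maximal height. That summand inherits the real structure of $W$, so $j$ is an integer. Then $j(j+1)$ is a simple eigenvalue of $J_1^2+J_2^2$ on $W$, and $P_W$ is not a square.

Now let $W$ be exceptional and nontrivial, of spin $j$. If $j$ is not an integer, $W$ is quaternionic and the eigenvalues of $J_3^2$ are double. If $j$ is an integer, consider $J_3^2+\eps(J_+^2+J_-^2)$ with $\eps\neq0$ real and small. On the span of the weights of each parity it is a Jacobi matrix with nonzero off-diagonal entries, so its eigenvalues there are simple. The two parities have disjoint spectra, as they do for $\eps=0$. This proves the claim on multiplicities.

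Next suppose that $P_W$ and $P_{W'}$ have a common irreducible factor. If neither representation is exceptional, Proposition~\ref{prop:factor} gives $W'\cong W$ or $W'\cong W^*$. If one of them is exceptional, we use that the Casimir element of each ideal of $\g$ must take the same value on $W$ and $W'$. This gives $W'\cong W$.

There are countably many irreducible factors in all. Their discriminants in $z$, and the resultants of distinct pairs, are nonzero polynomials on $S^2\g$. Outside their zero sets, each eigenvalue is a simple root of exactly one irreducible factor. The complex eigenspace is then isomorphic to a subrepresentation of $W$, of $W\oplus W^*$ or of $W\oplus W$, for one $W$ of real, complex or quaternionic type respectively. Each of these is the complexification of an irreducible real representation. Since the eigenspace is itself the complexification of a nonzero real representation, the theorem follows.
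\end{proof}

\begin{corollary}\label{cor:all}
Let a compact connected Lie group act with trivial principal isotropy group on a closed connected manifold of dimension at least two. For a residual set of invariant metrics, all real eigenspaces of the Laplacian are irreducible.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:group} if $d=0$, Theorem~\ref{thm:one} and Lemma~\ref{lem:baire} if $d=1$, and Theorem~\ref{thm:main} if $d\geq2$. The eigenvalue $0$ is simple.
\end{proof}

\section{Symmetric domains}\label{sec:domain}

We now keep the Euclidean metric and move only the boundary. Let $G\subset O(n)$ be finite, and let $\Omega_0\subset\R^n$ be the closure of a bounded, connected, smooth, invariant domain. The equivariant smooth embeddings $F\colon\Omega_0\to\R^n$ form a Baire space with the $C^\infty$ topology.

\begin{theorem}\label{thm:domain}
Let $n\geq3$. For a residual set of equivariant embeddings $F$, all real eigenspaces of the Dirichlet Laplacian on $F(\Omega_0)$ are irreducible under $G$.
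\end{theorem}

\begin{proof}
Lemma~\ref{lem:baire} holds here with the same proof. So we consider an eigenvalue that is stable on an open set $\cU$ of embeddings. For a symmetric, traceless, equivariant operator $K=(c_{ij})$ on the real eigenspace $E$, put
\[
 k(x,y)=\sum c_{ij}\,\partial_Nu_i(x)\,\partial_Nu_j(y)\,,
\]
where $N$ is the outer normal. We identify the boundary with $\partial\Omega_0$ through $F$. An element of $G$ that fixes an open piece of the boundary also fixes its outer normal, and is the identity. Hence there is a coordinate patch $B\subset\partial\Omega_0$ whose translates under $G$ are disjoint.

Extend $\psi\in C_c^\infty(B)$ to an invariant function and move the boundary by $\eps\psi N$. We use Hadamard's variational formulas \cite{Henry}. The first one says that the quadratic form $-\int\psi\,(\partial_Nu)^2$ equals $\dot\lambda\|u\|^2$ on $E$. Thus $k(x,x)=0$ on $B$. Choose equivariant isometries $J_\eps$ as in Section~\ref{sec:def}. The shape derivative $u'$ of $J_\eps u$ then satisfies
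\[
 (\Delta+\lambda)u'\in E\,,\qquad u'\perp E\,,\qquad u'=-\psi\,\partial_Nu\ \text{ on the boundary}\,.
\]
The variation of the normal derivative is $\partial_Nu'+\psi\,\partial_N^2u$, and $\partial_N^2u$ is $\partial_Nu$ times a multiple of the mean curvature. The map from the boundary value of $u'$ to $\partial_Nu'$ is a classical pseudodifferential operator with principal symbol $|\xi|$ \cite[Chapter~7]{Taylor}.

Take $\psi=e^{i\tau\phi}f$ on $B$, with $\phi\neq0$ linear in the coordinates. On $B\times B$ we obtain $\dot k(x,y)=w(x,y)+w(y,x)$, where
\[
 w\sim-e^{i\tau\phi(x)}\sum_{l\geq0}\tau^{1-l}(L_lf)_xk\,.
\]
Here $L_l$ is a differential operator of order at most $l$. The principal part of $L_2$ comes from the Hessian of $|\xi|$. It equals $-\Delta_\phi/(2|d\phi|)$, where $\Delta_\phi$ denotes, at each point, the Laplacian of the hyperplane $\ker d\phi$ in the tangent space of the boundary.

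We show by induction that $k=O(|x-y|^m)$ on $B\times B$ for every $m$, every $F\in\cU$ and every $K$. This is known for $m=1$. Assume it for $m$, and write
\[
 k(x,y)=p_y(x-y)+O(|x-y|^{m+1})
\]
with $p_y$ a homogeneous polynomial of degree $m$. Since $k$ is symmetric, $p_y$ is even. So we may assume that $m$ is even. Let $D$ be a homogeneous operator of order $m-2$ with constant coefficients, differentiating only along $\ker d\phi$. The induction hypothesis holds throughout $\cU$, so $(D_x+D_y)w$ vanishes on the diagonal. The coefficient of $\tau^{-1}$ gives $D\Delta_\phi p_y=0$.

Thus the restriction of $p_y$ to every hyperplane is harmonic. As $p_y(0)=0$, its mean over every great subsphere vanishes. An even function on a sphere with this property is zero by Funk's theorem \cite[Chapter~I]{Helgason}; for $n=3$ the subspheres are pairs of antipodal points and this is immediate. Hence $p_y=0$.

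Approximating an invariant defining function by an invariant polynomial, we find a domain in $\cU$ with analytic boundary, as close as we wish to the given one. For this domain $k$ is analytic, so it vanishes near a point of the diagonal. By Holmgren's theorem the $\partial_Nu_i$ are linearly independent on any open piece of the boundary. Hence every $K$ vanishes and $E$ is irreducible. Nearby eigenspaces are isomorphic representations, so the same holds for the given domain.
\end{proof}

\section{Examples}

The first two examples apply the theorems. The last one shows that the hypothesis on $G/H$ in Theorem~\ref{thm:main} cannot be dropped, even if $H$ is finite.

\begin{example}
Consider the cylinder with the reflection that exchanges its ends, as in \cite[Section~7]{ILP}. Here $d=2$ and $H$ is trivial. Choose any admissible boundary unitary that commutes with the reflection. By Theorem~\ref{thm:main}, a generic invariant change of the metric in the interior makes all nonzero eigenvalues simple.

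For the hemisphere with its $SO(2)$ action we have $d=1$. With a constant Robin condition Theorem~\ref{thm:one} applies. Generically, each nonzero eigenvalue is then either simple with angular momentum $0$, or double with angular momenta $\pm m$.
\end{example}

\begin{example}
Let $\Omega$ be a closed connected principal $G$-bundle, where $G$ is any compact Lie group and the base has dimension at least two. Then a generic invariant metric has irreducible real eigenspaces. It is enough to change a given metric over an arbitrarily small ball in the base. For $G=SO(3)$, each level has a definite angular momentum $\ell$ and multiplicity exactly $2\ell+1$.

Similarly, by Theorem~\ref{thm:domain}, the Dirichlet eigenvalues of a generic cavity in $\R^3$ with the rotational symmetry of the icosahedron have multiplicities $1$, $3$, $4$ and $5$ only.
\end{example}

\begin{example}\label{ex:hidden}
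Let $G=\mathbb T^2\rtimes D_4$ be the isometry group of the square torus, where $D_4$ has order eight. Let it act on the second factor of $\Omega=M\times\mathbb T^2$, with $M$ closed and connected of dimension $d\geq 2$. Then $H=D_4$, and every invariant metric is a warped product $\eta_M+f^2(d\theta_1^2+d\theta_2^2)$. Hence $\widehat G$ contains every orthogonal operator on $L^2(\mathbb T^2)$ that commutes with the flat Laplacian.

The characters $(5,0)$ and $(3,4)$ generate inequivalent representations of $G$, of dimensions $4$ and $8$. Since $5^2=3^2+4^2$, the group $\widehat G$ mixes them, and they occur at the same eigenvalues for every invariant metric. By Theorem~\ref{thm:hidden}, a generic invariant metric has no degeneracies beyond those imposed by $\widehat G$.
\end{example}

\end{document}
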